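# Classification of integrable hydrodynamic chains associated with Dorfman Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Dorfman Poisson bracket with $(\alpha,\beta)\ne(0,0)$, we find all Hamiltonian densities in finitely many moments whose hydrodynamic chains have zero Haantjes tensor. The number of moments is arbitrary. For generic parameters, the nonlinear densities are exactly the members of Pavlov's hierarchies. For exceptional parameters there are further hierarchies, which we list by means of plane trees. Every chain in the classification has infinitely many local conservation laws in involution.

**Contents.** 1. Introduction. 2. Dorfman Poisson brackets and the generating series approach. 3. The general case $\alpha M+\beta\neq0$. 4. The degenerate level $\alpha M+\beta=0$. 5. Exceptional Dorfman brackets. 6. Conclusion.

## 1 Introduction

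Integrable hydrodynamic chains $A_t=v(\mathbf A)A_x$ whose $k$-th equation contains no moment beyond $A^{k+1}$ have been classified in [8] and, in conservative form, in [11]. For general chains, Ferapontov and Marshall [3] proved that integrability by hydrodynamic reductions forces the Haantjes tensor of $v$ to vanish. We call a Hamiltonian density *diagonalizable* if its chain has zero Haantjes tensor.

We consider the Dorfman brackets [1]
$$\{A^k(x),A^n(x')\}=[\Gamma^{kn}D_x+D_x\Gamma^{nk}]\delta(x-x'),\qquad k,n\ge0,\tag{1}$$
$$\Gamma^{kn}=(\alpha k+\beta)A^{k+n+1}+(\gamma k+\delta)A^{k+n}+\epsilon kA^{k+n-1}+\xi\delta_{k+n,0}.$$
Three groups of results are known.

- For the Kupershmidt–Manin bracket ($\alpha=\beta=\gamma=\delta=0$), the densities $h(A^0,A^1,A^2)$ were classified in [3, 4].
- For the Kupershmidt brackets ($\alpha=\beta=\epsilon=0$), the densities $h(A^0,A^1)$ were classified in [2], where three moments are also discussed.
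- For $(\alpha,\beta)\ne(0,0)$, the densities $h(A^0)$ were treated in [6, 9] when $\gamma=\delta=\epsilon=0$. Pavlov [10] treated the whole family and constructed the corresponding hierarchies. For $\beta=0$ he started from densities that are nonlinear in $A^0$ only.

To our knowledge, no classification goes beyond three moments. In [10] the restriction to $h(A^0)$ is said to cause no loss of generality. The argument given there shows that such a density generates higher ones, but not that all higher ones arise in this way.

Here we classify the diagonalizable densities $h(A^0,\dots,A^M)$ for **every** $M$ and all $(\alpha,\beta)\neq(0,0)$. The assertion of [10] turns out to be true for generic parameters and false on an explicit exceptional set. For example, when $\gamma=\delta=0$ the density
$$h=(A^1+a)^{(\beta-\alpha)/(2\beta)},\qquad \beta\ne0,\pm\alpha,\tag{2}$$
is diagonalizable but lies in none of the hierarchies that [10] attaches to this bracket. We also prove, for these brackets, the part of the conjecture of [2] which says that a zero Haantjes tensor implies infinitely many commuting conservation laws.

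Section 2 states the classification and proves that the listed densities are integrable. Sections 3 and 4 prove that the list is complete. Section 5 determines the exceptional brackets, and the Conclusion describes what remains open.

## 2 Dorfman Poisson brackets and the generating series approach

Throughout, $(\alpha,\beta)\neq(0,0)$. Densities are complex analytic, and statements are local near a generic point. Let $R=\mathbb C[q]$, and let $R_n$ be the space of polynomials of degree at most $n$. Put
$$P=\alpha q^2+\gamma q+\epsilon,\qquad Q=\beta q+\delta,\qquad D_jf=Pf'+jQf\quad(j=1,2).$$
Then $D_2(fg)=fD_1g+gD_1f$. We regard points and tangent vectors as linear functionals on $R$, so that $A(q^k)=A^k$ and $X(q^k)=X^k$. In this notation
$$\Gamma^{kn}=A(q^nD_1q^k)+\xi\delta_{k+n,0},\qquad \Gamma^{kn}+\Gamma^{nk}=G(q^{k+n}),$$
where $G(f)=A(D_2f)+2\xi f(0)$.

A density $h$ has *order* $M$ if $A^M$ is the last moment on which it depends. With $h_i=\partial h/\partial A^i$, put
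$$S=\sum h_iq^i,\quad w=D_1S,\quad S_i=\frac{\partial S}{\partial A^i},\quad S_X=\sum X^iS_i,\quad S_{XY}=\sum X^iY^j\frac{\partial S_i}{\partial A^j}.$$
The chain generated by $h$ is $A_t=vA_x$, where
$$(vX)(f)=X(wf)+G(fS_X).\tag{3}$$

The operator $D_1$ raises the degree $n$ by exactly one unless $\alpha n+\beta=0$. If this equality holds for an integer $n\geq0$, there is a unique monic polynomial $S_*$ with $D_1S_*\in\mathbb C$, and it has degree $n$. We then put $B=A(S_*)$; otherwise we put $B=0$. A nonzero $B$ is a momentum or Casimir density. Adding a multiple of $B$ to $h$ adds a constant scalar to $v$.

Rational functions are expanded at $q=\infty$. We write $[F]_+$ for the polynomial part, $[F]_j$ for the coefficient of $q^j$, and $\operatorname{Res}F=[F]_{-1}$. Let $\mathcal A=\sum A^kq^{-k-1}$, so that $A(f)=\operatorname{Res}f\mathcal A$. For a constant $c$, define
$$E=c-\frac{2\xi}q+(P\mathcal A)'-2Q\mathcal A=\kappa-\sum_{j\ge0}\frac{G(q^j)}{q^{j+1}},\qquad \kappa=c+(\alpha-2\beta)A^0.\tag{4}$$
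Thus $G(f)=-\operatorname{Res}fE$ for $f\in R$. On a domain where $\kappa\ne0$, let $\mathfrak P_c$ be the space of densities of finite order that solve the **linear** system
$$dS=\Big[\frac wE\,d\mathcal A\Big]_+,\qquad\text{that is,}\qquad \frac{\partial^2h}{\partial A^i\partial A^j}=\Big[\frac{D_1S}E\Big]_{i+j+1}.\tag{5}$$

A *fold* is a pair of monic polynomials $(z,\phi)$ with $\deg z=m\geq1$, $z(0)=0$ and $\deg\phi=m-1$, such that
$$\phi Pz'=\tilde P(z),\qquad D_1\phi=\tilde Q(z)\tag{6}$$
for some polynomials $\tilde P,\tilde Q$. The trivial fold is $(q,1)$. For any fold, $\deg\tilde P\le2$, $\deg\tilde Q\le1$, and
$$D_1(\phi f(z))=(\tilde D_1f)(z),\qquad D_2(\phi^2f(z))=\phi\,(\tilde D_2f)(z).$$
Hence the moments $\tilde A^k=A(\phi z^k)$ obey another bracket of the form (1), which we call the *folded bracket*. It has
$$\tilde\alpha=m\alpha,\qquad\tilde\beta=(m-1)\alpha+\beta,\qquad\tilde\xi=\xi\phi(0)^2,\qquad \tilde G(f)=G(\phi^2f(z)).$$

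**Theorem 1.** *A density of finite order is diagonalizable if and only if it has one of the following forms:*

**I.** *$h$ is an affine function of the moments;*

**II.** *$h=\tilde h(\tilde A^0,\dots,\tilde A^{e-1})+\mathrm{const}\cdot B$ for some fold, possibly trivial, where $\tilde h$ belongs to a space $\tilde{\mathfrak P}_c$ of the folded bracket;*

**III.** *$h=F(B)$ with an arbitrary function $F$.*

*In each case $h$ lies in an infinite-dimensional space of densities in involution.*

All nontrivial folds are listed in Theorem 4.

The Nijenhuis and Haantjes tensors are
$$\mathcal N(X,Y)=(\partial_{vX}v)Y-(\partial_{vY}v)X-v\big((\partial_Xv)Y-(\partial_Yv)X\big),$$
$$\mathcal H(X,Y)=\mathcal N(vX,vY)-v\mathcal N(vX,Y)-v\mathcal N(X,vY)+v^2\mathcal N(X,Y).$$
Each of their components involves finitely many moments and finitely many components of $X$ and $Y$. We use two standard identities. First, $\mathcal H$ does not change when a scalar function is added to $v$. Second, for eigenvector fields with eigenvalues $a$ and $b$,
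$$\mathcal H(X,Y)=(v-a)^2(v-b)^2[X,Y].\tag{7}$$

### 2.1 Conservation laws and commuting flows

**Theorem 2.** *The solutions of (5) of order at most $M$, taken modulo constants, form a space of dimension $M+1$. All elements of $\mathfrak P_c$ are diagonalizable and pairwise in involution. Moreover, suppose that a density with $\deg w=M+1\ge2$ satisfies (5) with $c$ a function of $A^0,\dots,A^M$. Then $c$ is constant.*

**Proof.** *Compatibility.* For $S\in R_M$, the right-hand side of (5) takes values in $R_M$ and involves only $A^0,\dots,A^M$. We differentiate it, allowing $c$ to vary. Put $u=w/E$. By (5), $dS=u\,d\mathcal A+O(q^{-1})$, so $dw=D_1(u\,d\mathcal A)+O(1)$. Since $d\mathcal A\wedge d\mathcal A=0$,
$$dw\wedge d\mathcal A=uP\,d\mathcal A'\wedge d\mathcal A+O(q^{-1}),\qquad dE\wedge d\mathcal A=dc\wedge d\mathcal A+P\,d\mathcal A'\wedge d\mathcal A.$$
Therefore
$$[du\wedge d\mathcal A]_+=-dc\wedge[wE^{-2}d\mathcal A]_+.$$
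For constant $c$ this vanishes, and the Frobenius theorem gives an $(M+1)$-dimensional space of solutions $S$. Each is a gradient, because the matrix in (5) is symmetric.

If $\deg w=M+1$, the coefficients of $[wE^{-2}d\mathcal A]_+$ span $dA^0,\dots,dA^M$. For $M\ge1$, compatibility then forces $dc=0$.

*Haantjes tensor.* Define vector fields $X_\zeta$, $\zeta\in\mathbb C$, by
$$X_\zeta\mathcal A=\frac E{q-\zeta}.$$
These are Löwner fields of the kind used in [5]. By (5), $S_{X_\zeta}=(w-w(\zeta))/(q-\zeta)$. Then (3) gives $vX_\zeta=w(\zeta)X_\zeta$, and hence $(v-w(\zeta))^2\partial_\zeta X_\zeta=0$. By (4),
$$[X_\zeta,X_\eta]\mathcal A=\frac{(\eta-\zeta)PE}{(q-\zeta)^2(q-\eta)^2}.$$
Partial fractions express this commutator through $X_\zeta$, $\partial_\zeta X_\zeta$, $X_\eta$ and $\partial_\eta X_\eta$. So (7) yields $\mathcal H(X_\zeta,X_\eta)=0$. The component $X^j_\zeta$ is a polynomial in $\zeta$ with leading term $\kappa\zeta^j$. These vectors therefore span every finite truncation of the tangent space, and $\mathcal H=0$.

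*Involution.* Let $h,\bar h\in\mathfrak P_c$. Along the flow of $\bar h$ we have $h_t=\omega(A_x)$, where $\omega=G(S\,d\bar S)+\operatorname{Res}S\bar w\,d\mathcal A$. Using $D_2(S\,d\bar S)=w\,d\bar S+S\,d\bar w$, we find
$$d\omega=G(dS\wedge d\bar S)+\operatorname{Res}d\mathcal A\wedge(w\,d\bar S-\bar w\,dS).$$
With $\theta=wE^{-1}d\mathcal A$ and $\bar\theta=\bar wE^{-1}d\mathcal A$, this becomes
$$d\omega=\operatorname{Res}E\big(\theta\wedge\bar\theta-(\theta-dS)\wedge(\bar\theta-d\bar S)\big).$$
The first product is zero and the second is $O(q^{-2})$. So $\omega$ is closed, and $h_t$ is a total $x$-derivative. ∎

**Remark.** The spaces $\mathfrak P_c$ are Pavlov's hierarchies. For $\beta\ne0$, the solution of order zero is $h'=\kappa^{\beta/(\alpha-2\beta)}$, or $h'=e^{\beta A^0/c}$ if $\alpha=2\beta$, as in [10].

Suppose that $\alpha\ne0$, $b=\beta/\alpha$ and $2b\notin\mathbb Z$. Let $V=q^b(1+O(q^{-1}))$ solve $V'/V=Q/P$. The generating series of [10] is
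$$\lambda=V^{-2}P\mathcal A+\int V^{-2}(c-2\xi/q)\,dq.$$
It satisfies $\lambda'=V^{-2}E$ and $d\lambda=V^{-2}P\,d\mathcal A$. It follows that the densities
$$H_n=\operatorname{Res}\frac VP\,\lambda^{(n+1-b)/(1-2b)},\qquad n\ge0,$$
solve (5). Since $H_n$ has order $n$, they form a basis of $\mathfrak P_c$ modulo constants.

### 2.2 The Haantjes tensor on eigenvectors

Call a point *regular* if $G(tR)=0$ implies $t=0$ for $t\in R$. For large $j$, the quantity $G(q^j)$ contains $A^{j+1}$ with the nonzero coefficient $\alpha j+2\beta$. So finitely many prescribed moments can always be completed to a sequence for which $G(q^j)$ satisfies no linear recurrence. Such a point is regular.

Fix a point at which $N=\deg w\ge1$. The transpose of $v$ is
$$v^*f=wf+\sum_iG(fS_i)\,q^i.\tag{8}$$
If $N>M$, it raises every degree by $N$, so $R$ is a free $\mathbb C[v^*]$-module with basis $1,\dots,q^{N-1}$. In that case two facts follow.

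- For every $\mu$ and arbitrary $Y^0,\dots,Y^{N-1}$, there is a unique eigenvector $Y$ with eigenvalue $\mu$.
- The eigenvectors belonging to any infinite set of eigenvalues span every finite truncation.

Now let $N\geq1$ be arbitrary, and let $vX=\nu X$, $vY=\mu Y$ with $\mu\ne\nu$. Extend $G$ to rational functions by $G(F)=G([F]_+)$, and put
$$r_Y=\frac{S_Y}{\mu-w},\qquad Y^\circ(f)=Y(f)-G(fr_Y),\qquad g_Y=D_1S_Y+r_YPw'.$$
Define $r_X$, $X^\circ$ and $g_X$ in the same way, with $\nu$ in place of $\mu$. By (3), $Y^\circ$ vanishes on $(w-\mu)R$. It can therefore be applied to any rational function without poles at the roots of $w-\mu$. Finally, put
$$\Phi(f)=G(fr_Xr_Y)+X^\circ(fr_Y)+Y^\circ(fr_X),\qquad Z(f)=\Phi(D_1f),$$
$$\Psi=r_YD_1S_X+r_XD_1S_Y+r_Xr_YPw'+S_{XY}+S_Z.\tag{9}$$

**Lemma 1.** *We have $\mathcal H(X,Y)=(\nu-\mu)(v-\mu)(v-\nu)C$, where*
$$C(f)=Y^\circ(fg_X)+X^\circ(fg_Y)+G(f\Psi).$$

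**Proof.** Differentiating (3) gives
$$((\partial_Xv)Y)(f)=Y(fD_1S_X)+X(fD_1S_Y+S_YD_1f)+G(fS_{XY}).$$
We have $\Phi((\mu-w)f)=X(S_Yf)$ and $D_1((\mu-w)f)=(\mu-w)D_1f-fPw'$. Hence
$$((\mu-v)Z)(f)=X(S_YD_1f)-\Phi(fPw')-G(fS_Z).$$
The difference of these two expressions is $C(f)$. Thus $(\partial_Xv)Y=C+(\mu-v)Z$ and, by symmetry, $(\partial_Yv)X=C+(\nu-v)Z$. It follows that
$$\mathcal N(X,Y)=(\nu-v)(\partial_Xv)Y-(\mu-v)(\partial_Yv)X=(\nu-\mu)C.$$
Finally, $\mathcal H(X,Y)=(v-\mu)(v-\nu)\mathcal N(X,Y)$. ∎

**Lemma 2.** *Suppose that $\mathcal H(X,Y)=0$ at a regular point. Then there are vectors $X_1,Y_1$ with $vX_1=\nu X_1$ and $vY_1=\mu Y_1$ such that*
$$\Psi=r_{X_1}+r_{Y_1},\tag{10}$$
$$Y_1^\circ(f)=Y^\circ(fg_X),\qquad S_{Y_1}\equiv g_XS_Y\pmod{w-\mu}.\tag{11}$$

**Proof.** By Lemma 1, $C=X_1+Y_1$ for such vectors. Evaluate this equality on $(w-\mu)(w-\nu)R$. Regularity then gives (10). Evaluation on $(w-\nu)R$ now gives the first part of (11). For the second part, multiply (10) by $\mu-w$ and reduce modulo $w-\mu$. ∎

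### 2.3 Folded densities

**Lemma 3.** *Let $h=\tilde h(\tilde A^0,\dots,\tilde A^{e-1})$ have order $M$, with $\alpha M+\beta\ne0$. Then $h$ is diagonalizable if and only if $\tilde h$ is diagonalizable for the folded bracket.*

**Proof.** The linear surjection $\pi:A\mapsto\tilde A$ satisfies $\pi v=\tilde v\pi$. Hence $\pi\mathcal H(X,Y)=\tilde{\mathcal H}(\pi X,\pi Y)$, which proves one implication.

Conversely, let $\tilde{\mathcal H}=0$, and take eigenvectors $X,Y$ as above. By Lemma 1 and (3), $\mathcal H(X,Y)(f)=(\nu-\mu)G(ft)$, where
$$t=(w-\mu)(w-\nu)\Psi+(w-\mu)S_C+S_{(v-\nu)C}.$$
(Compare the Haantjes polynomial of [4].) Here $w\in\mathbb C[z]$, and all derivatives of $S$ lie in $\phi\,\mathbb C[z]$. So (6) and (9) give $t=\phi\,\tilde t(z)$ for a polynomial $\tilde t$.

Applying $\pi$, we obtain $\tilde G(f\tilde t)=0$ for all polynomials $f$. Thus $t=0$ whenever $\pi A$ is regular. Since $N=M+1$, eigenvectors span all truncations, and $\mathcal H=0$ at these points. Each component of $\mathcal H$ involves only finitely many moments, so $\mathcal H=0$ everywhere. ∎

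**Proof of sufficiency and involution in Theorem 1.** In case I, $v$ is constant, and every affine density is conserved.

In case II, suppose first that $\tilde h$ has order $n$ with $\tilde\alpha n+\tilde\beta=0$. Then (5) shows that $\partial\tilde h/\partial\tilde A^n$ is constant, and subtracting a multiple of $\tilde B=B$ lowers the order. So we may assume $\tilde\alpha n+\tilde\beta\ne0$. This number equals $\alpha M+\beta$, where $M$ is the order of $\tilde h$ in the original moments. Theorem 2 and Lemma 3 now apply, and $\tilde{\mathfrak P}_c+\mathbb CB$ is a space of densities in involution.

In case III, $v$ differs by a scalar from $U\otimes dB$, where $U(f)=F''(B)G(fS_*)$. The Nijenhuis tensor of $U\otimes dB$ is $U\otimes dB\wedge d(U(S_*))$. It vanishes because $G(S_*^2)=2(D_1S_*)B+2\xi S_*(0)^2$ is a function of $B$. The variable $B$ obeys a one-component bracket, so all functions of $B$ are in involution. ∎

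## 3 The general case $\alpha M+\beta\ne0$

In this section $h$ is a diagonalizable density of order $M$ that is not affine, and $\alpha M+\beta\neq0$. Thus $N=M+1$.

### 3.1 The fold determined by the Hessian

**Lemma 4.** *There is a fold such that $h=\tilde h(\tilde A^0,\dots,\tilde A^{e-1})+\mathrm{const}\cdot B$, where $\tilde h$ has a nondegenerate Hessian and $\deg\tilde w=e$.*

**Proof.** *Step 1: the polynomial $z$.* Fix generic $A^0,\dots,A^M$ and complete them to a regular point. Identify $R/(w-\mu)$ with $R_{N-1}$. Since $(\mu-w)^{-1}+w^{-1}=O(q^{-2N})$, an eigenvector $Y$ satisfies
$$Y^\circ(f)=Y(f)+G(fS_Y/w),\qquad f\in R_{N-1}.\tag{12}$$
The restriction of $Y$ to $R_{N-1}$ is arbitrary. Hence the pairs $(Y^\circ,S_Y)$ fill a subspace
$$\mathcal L\subset R_{N-1}^*\oplus R_{N-1}$$
that **does not depend on $\mu$**. Its projection $\mathcal I\subset R_{N-1}$ is the image of the Hessian of $h$, and it is nonzero.

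A polynomial $g$ acts on $R_{N-1}$ by multiplication modulo $w-\mu$, and on $R_{N-1}^*$ by the transposed map. Let $\mathcal F$ be the algebra of all $g$ that preserve $\mathcal L$ for every $\mu$. It contains $w$. By (11), for $k\in\mathcal I$ and any $\nu\ne\mu$, the element
$$D_1k+\frac{kPw'}{\nu-\mu}$$
preserves $\mathcal L$. Varying $\nu$, we obtain
$$D_1k\in\mathcal F,\qquad kPw'\in\mathcal F\qquad(k\in\mathcal I).\tag{13}$$

We use the polynomial form of Lüroth's theorem: a subfield of $\mathbb C(q)$ that contains $\mathbb C$ and a nonconstant polynomial is generated by a polynomial [12, §1.2]. So the fraction field of $\mathcal F$ is $\mathbb C(z)$, where $z$ is monic and $z(0)=0$. Note that $\mathbb C(z)\cap R=\mathbb C[z]$.

Write $z=g_1/g_2$ with $g_1,g_2\in\mathcal F$. For all but finitely many $\mu$, $g_2$ is invertible modulo $w-\mu$, so $z$ preserves $\mathcal L$. By continuity it does so for all $\mu$. Thus $\mathcal F=\mathbb C[z]$. We write $w=W(z)$, $m=\deg z$ and $e=\deg W$, so that $me=N$.

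*Step 2: the polynomial $\phi$.* We have $R_{N-1}=R_{m-1}\otimes T$, where $T$ is spanned by $1,z,\dots,z^{e-1}$. Multiplication by $z$ modulo $w-\mu$ acts on $T$ as $L_0+\mu L_1$. Here $L_1$ is a nonzero multiple of the map $\sum t_jz^j\mapsto t_{e-1}$.

Both $L_0$ and $L_1$ preserve $\mathcal I$, and the products $L_0^iL_1L_0^j$ with $0\le i,j<e$ span $\operatorname{End}T$. Hence $\mathcal I=K\otimes T$ for a subspace $K\subset R_{m-1}$.

Let $0\ne k\in K$. By (13), both $D_1k$ and $kPz'=kPw'/W'(z)$ lie in $\mathbb C[z]$. If $\alpha\ne0$, the second has degree $\deg k+m+1$. If $\alpha=0$, the first has degree $\deg k+1$. In either case
$$\deg k+1\equiv0\pmod m,\tag{14}$$
so $\deg k=m-1$. Therefore $K=\mathbb C\phi$ with $\phi$ monic, and $(z,\phi)$ is a fold. The same degree count shows that $z$ determines $\phi$.

*Step 3: independence of the point.* The number $e=\dim\mathcal I$ is constant near a generic point. The polynomial $z$ differs by a constant from $[(w/[w]_N)^{1/e}]_+$, so it depends analytically on the moments. By (13),
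$$\partial_iw=D_1S_i\in\mathbb C[z],\qquad \partial_i=\partial/\partial A^i.$$
Differentiating $w=W(z)$ gives $W'(z)\partial_iz\in\mathbb C[z]$, and hence $\partial_iz\in\mathbb C[z]$. This polynomial has degree less than $m$ and vanishes at $q=0$, so it is zero. Thus the fold is constant.

It follows that $S=\Sigma+\phi\tilde S(z)$, where $\deg\tilde S<e$ and $\Sigma$ is the value of $S$ at one fixed point. In particular, $D_1\Sigma\in\mathbb C[z]$.

Suppose that $\deg D_1\Sigma=mj>0$. If $\alpha n+\beta=0$, no polynomial is mapped by $D_1$ to degree exactly $n+1$. Hence $\alpha(mj-1)+\beta\ne0$, and subtracting a multiple of $\phi z^{j-1}$ from $\Sigma$ lowers the degree of $D_1\Sigma$. Repeating this, we reach $D_1\Sigma\in\mathbb C$, so that $A(\Sigma)$ is a multiple of $B$.

Then $h-A(\Sigma)$ is a function $\tilde h$ of $\tilde A^0,\dots,\tilde A^{e-1}$. Its Hessian is nondegenerate because $\mathcal I=\phi T$. Also $\tilde w$ differs from $W$ by a constant. ∎

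### 3.2 Densities with nondegenerate Hessian

**Lemma 5.** *If the Hessian of $h$ is nondegenerate, then $h\in\mathfrak P_c$ for some constant $c$.*

**Proof.** Now $\mathcal I=R_M$, so $m=1$ and $\mathcal F=R$. The space $\mathcal L$ is the graph of a bilinear form $\ell(S_Y,f)=Y^\circ(f)$ on $R_M$. Invariance under $\mathcal F$ gives, for all $f,g\in R_M$ and all $\mu$,
$$\ell(g,f)=\ell\big(1,\ fg\bmod(w-\mu)\big)=\ell\big(1,\ (fg\bmod w)+\mu[fg/w]_+\big).$$
The polynomials $[fg/w]_+$ span $R_{M-1}$, so $\ell(1,\cdot)$ vanishes there. Consequently $\ell(g,f)=\kappa\operatorname{Res}(fg/w)$ for some number $\kappa$.

Define $E$ by the last expression for it in (4), with this $\kappa$. Then (12) becomes $Y(f)=\operatorname{Res}(fS_YE/w)$ for $f\in R_M$, that is,
$$\sum_jY^jq^{-j-1}=S_YE/w+O(q^{-M-2}).$$
If $\kappa$ were zero, the vector with $S_Y=1$ would have $Y^0=\dots=Y^M=0$, which is impossible. So $\kappa\ne0$, and the last relation is (5).

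In particular, $\kappa=[w]_{M+1}/(\partial_0\partial_Mh)$ is an analytic function of $A^0,\dots,A^M$. For $M\ge1$, Theorem 2 shows that $c=\kappa-(\alpha-2\beta)A^0$ is constant.

For $M=0$ we have $w=h'Q$ and $\kappa=\beta h'/h''$. Take $X^0=Y^0=1$. Then $X^\circ$ and $Y^\circ$ are evaluations at the roots of $w-\nu$ and $w-\mu$, so
$$Z^0=\Phi(Q)=\frac{h''}{h'}\Big(\frac\nu{\mu-\nu}+\frac\mu{\nu-\mu}\Big)=-\frac{h''}{h'}.$$
By (10), $\Psi$ vanishes at $q=\infty$. By (9), this means
$$h'''=\Big(3-\frac\alpha\beta\Big)\frac{h''^2}{h'}.$$
Hence $d\kappa/dA^0=\alpha-2\beta$, and $c$ is again constant. ∎

By Lemma 3, the density $\tilde h$ of Lemma 4 is diagonalizable. Lemma 5 applies to it, so $h$ has form II. This proves Theorem 1 when $\alpha M+\beta\ne0$.

### 3.3 Brackets of higher degree

Formula (3) makes sense for arbitrary polynomials $P$ and $Q$. Brackets with $Q=0$ and $P$ of any degree appear in [9, Example 6]. Let
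$$s=\max(\deg P-1,\deg Q)\ge2,\qquad\alpha=[P]_{s+1},\qquad\beta=[Q]_s.$$
Define folds by (6), now with $\deg\phi=m-s$. The folded bracket still has the form (1), with $\tilde\alpha=m\alpha$ and $\tilde\beta=(m-s)\alpha+\beta$. Define $B$ as before when $S_*$ exists, and put $B=0$ otherwise.

**Theorem 3.** *For such a bracket, a non-affine density of order $M$ with $\alpha M+\beta\ne0$ is diagonalizable if and only if it has form II.*

**Proof.** The operator $D_1$ now raises the degree $n$ by $s$ unless $\alpha n+\beta=0$. So $N=M+s>M$. Regular points exist because $G(q^j)$ contains $A^{j+s}$ for large $j$. The proofs of Lemmas 1–4 carry over, with two changes in the degree counts.

First, (14) becomes $\deg k+s\equiv0\pmod m$. Together with $\deg(kz^{e-1})\le M=me-s$, this gives $\deg k=m-s$. Second, in Step 3 the degrees $mj-1$ and $n+1$ become $mj-s$ and $n+s$.

Theorem 2 and Lemma 5 are applied only to the folded bracket, which has the form (1). ∎

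## 4 The degenerate level $\alpha M+\beta=0$

We return to the bracket (1). At this level $\alpha\ne0$, $\deg S_*=M$ and $N\le M$.

**Lemma 6.** *If $h$ is diagonalizable, then either $h=F(B)$ or $h_M$ is constant.*

**Proof.** If $w$ does not depend on $q$, then $S$ is proportional to $S_*$, and $h=F(B)$. Assume therefore that $1\le N\le M$ and that $f=S_M$ is not identically zero. We derive a contradiction.

*Step 1: at a generic point, $f$ or $u=v^*f$ has degree greater than $M-N$.* Suppose not. Put $j=\deg f\le M-N$, $a=[f]_j$, $l=2j+1$ and $g=S_l$. The function $h_M$, and hence $f$, depends only on $A^0,\dots,A^j$.

By (8), $[u]_M=[wf]_M+G(f^2)$, and this vanishes identically. Differentiation with respect to $A^l$ gives
$$[fD_1g]_M=2\alpha(M-j)a^2\ne0.$$
Since $D_1g=\partial_lw$ has degree at most $N$, it follows that $j=M-N$ and $\deg D_1g=N$. Moreover, $[g]_M=\partial_lh_M=0$, so $\deg g=N-1$. Using $\alpha(N-1)+\beta=-\alpha(j+1)$, we obtain
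$$-(j+1)[g]_{N-1}=2Na.\tag{15}$$

Next, $[u]_l=[wf]_l+G(fg)$ also vanishes, because $l>M-N$. Differentiate with respect to $A^M$, using $\partial_Mw=D_1f$ and $\partial_Mf=\partial_Mg=0$. The result is $[fD_1f]_l+[D_2(fg)]_M=0$, that is,
$$-(M+1)[g]_{N-1}=Na.\tag{16}$$
Equations (15) and (16) give $j+1=2(M+1)$, which is impossible.

*Step 2.* Choose a generic regular point. By (8), $v^*$ raises every degree greater than $M-N$ by exactly $N$. So $R$ is a finitely generated $\mathbb C[v^*]$-module, and by Step 1 the element $f$ is not torsion. By the structure theorem for such modules, $f\notin(v^*-\mu)R$ for all but finitely many $\mu$.

We can therefore choose eigenvectors $X,Y$ with distinct eigenvalues and with $X(f)\neq0$, $Y(f)\ne0$. Since $[S_Y]_M=Y(f)$, both $r_X$ and $r_Y$ have degree $M-N$ at infinity.

In (9), the term $r_Xr_YPw'$ has degree exactly $2M-N+1$. All other terms have degree at most $2M-N$. But (10) gives $\deg\Psi\le M-N$, a contradiction. ∎

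If $h_M$ is constant, subtracting $h_MB$ leaves either a constant or a density of smaller order, to which Section 3 applies. This completes the proof of Theorem 1.

## 5 Exceptional Dorfman brackets

In this section $z$ is given up to an affine transformation and $\phi$ up to a constant factor. When $P$ has two distinct roots $q_1,q_2$, put
$$y=\frac{q-q_1}{q_2-q_1},\qquad b_i=\frac{Q(q_i)}{P'(q_i)}.$$
For $b_1,b_2>0$, let $J(y)$ be the multiple of $\int_0^yt^{b_1-1}(1-t)^{b_2-1}dt$ with $J(1)=1$. Let $T_m$ be the Chebyshev polynomial.

**Theorem 4.** *If $P$ has two distinct roots, then, up to interchanging them, the folds with $m\ge2$ are the following. In each case $\phi=z(z-1)/(Pz')$, and $j,l$ denote positive integers.*

| | Condition | $z$ | $m$ |
|---|---|---|---|
| 1 | $b_1=b_2$ | $(2y-1)^2$ | $2$ |
| 2 | $b_1=b_2=1/2$ | $(1+T_m(2y-1))/2$ | any |
| 3 | $b_2=1$ | $y^m$ | any |
| 4 | $b_2\in\{2,3,\dots\}$, $b_1=j/l$ | $J^l$ | $j+l(b_2-1)$ |
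| 5 | $b_1,b_2\in\{1,2,\dots\}$ | $(1+(\omega-1)J)^l$, where $\omega^l=1\ne\omega$ | $l(b_1+b_2-1)$ |

*For all other $P$, the folds with $m\geq2$ are:*

- *$z=(q-q_0)^m$ and $\phi=(q-q_0)^{m-1}$, when $P=\alpha(q-q_0)^2\ne0$ and $Q(q_0)=0$;*
- *$z=(q-q_0)^2$ and $\phi=q-q_0$, when $P$ is a nonzero constant and $Q(q_0)=0$;*
- *$z=Q\phi$ with arbitrary nonconstant $\phi$, when $P=0$.*

**Proof.** The case $P=0$ is immediate from (6). Let $\alpha=0$ and $P\ne0$. Then $m$ divides $2m-2+\deg P$, so $P$ is constant and $m=2$. With $z=(q-q_0)^2$, the first equation in (6) gives $\phi=q-q_0$, and the second gives $Q(q_0)=0$.

Now let $\alpha\ne0$. Then $\tilde P$ is quadratic and $\phi P=\tilde P(z)/z'$, so all critical values of $z$ are roots of $\tilde P$. If $\tilde P$ has a double root, then $z=(q-q_0)^m$ and $\phi P$ is proportional to $(q-q_0)^{m+1}$. The second equation in (6) is then equivalent to $Q(q_0)=0$.

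Otherwise, put the roots of $\tilde P$ at $0$ and $1$. The preimage $z^{-1}([0,1])$ of a polynomial with no other finite critical values is a tree [7, §2.2]. Its black vertices lie over $0$, its white vertices lie over $1$, and the valency of a vertex is its multiplicity. The polynomial $z(z-1)/z'$ has a simple zero at each vertex and no other zeros. So $q_1$ and $q_2$ are distinct vertices, which we call *marked*, and $\phi$ vanishes at the remaining ones.

The second equation in (6) says that, for some constants $s_0,s_1$,
$$\frac QP+\frac{\phi'}\phi=s_0\frac{z'}z+s_1\frac{z'}{z-1}.\tag{17}$$
Equivalently,
$$y^{b_1-1}(1-y)^{b_2-1}dy=\mathrm{const}\cdot z^{s_0-1}(z-1)^{s_1-1}dz.\tag{18}$$
Compare the residues in (17) at a vertex of valency $n$ lying over $i$. The product $ns_i$ equals $1$ if the vertex is unmarked, and equals $b_k$ if the vertex is $q_k$.

*Suppose that every leaf is marked.* Then the tree is a path from $q_1$ to $q_2$, and $z$ is a Chebyshev polynomial up to normalization. For $m=2$ the two ends have the same colour, which gives case 1. For $m\ge3$ both colours occur at interior vertices. Then $s_0=s_1=1/2$, which gives case 2.

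*Suppose that some leaf is unmarked.* We may take it to be white. Then $s_1=1$, and all unmarked white vertices are leaves. The path between two black vertices must therefore pass through a marked white vertex. So at least one marked vertex is white, say $q_2$, and $b_2$ is its valency. There are three possibilities.

- The vertex $q_1$ is black and $b_2=1$. All white vertices are leaves, so the tree is a star and $z=y^m$. This is case 3.
- The vertex $q_1$ is black and $b_2\ge2$. Then there is an unmarked black vertex, of valency $l=1/s_0$. Hence $b_1=j/l$, where $j$ is the valency of $q_1$. Integrating (18) from $y=0$ gives $z=J^l$. This is case 4.
- The vertex $q_1$ is white. Then $b_1$ is a positive integer, and all black vertices have valency $l=1/s_0$. So $z^{1/l}$ is a polynomial, and by (18) it is an affine function of $J$. Its values at $y=0$ and $y=1$ are distinct $l$-th roots of unity. This is case 5.

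Conversely, each $z$ in the table is a polynomial whose critical values lie in $\{0,1\}$. It maps $q_1$ and $q_2$ into $\{0,1\}$ and satisfies (18). Hence it defines a fold. ∎

Coverings of this kind are familiar as pull-back transformations of hypergeometric equations [13].

A nontrivial fold always gives densities outside every $\mathfrak P_c$. Indeed, by (5) the Hessian image of a non-affine element of $\mathfrak P_c$ contains the polynomial $1$. For a folded density this image lies in $\phi\,\mathbb C[z]$, which does not contain $1$. Theorems 1 and 4 therefore give the following.

**Corollary.** *Let $P$ have two distinct roots. Diagonalizable densities other than the affine ones, the functions $F(B)$ and the members of Pavlov's hierarchies exist if and only if one of the following holds:*

- *$b_1=b_2$;*
- *one of $b_1,b_2$ equals $1$;*
- *one of $b_1,b_2$ is a positive integer and the other is a positive rational number.*

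When the exponent below is finite and different from $0$ and $1$, the lowest member of a folded hierarchy is
$$h=\big(A(\phi)+a\big)^{\frac{\beta-\alpha}{(m-2)\alpha+2\beta}}.$$
For $\gamma=\delta=0$, the fold $(q^2,q)$ gives the density (2). Its chain is
$$A^k_t=h'\big[(\alpha+\beta)A_x^{k+2}+\epsilon A^k_x\big]+\big[(\alpha(k+1)+2\beta)A^{k+2}+\epsilon(k+1)A^k\big]h''A^1_x.$$
For $P=q(q-1)$ and $Q=4q-2$, case 4 with $j=2$ and $l=1$ gives $z=3q^2-2q^3$ and
$$h=(4A^2-4A^1-3A^0+a)^{1/3}.$$

## 6 Conclusion

We have classified the diagonalizable densities of all finite orders for the Dorfman brackets with $(\alpha,\beta)\ne(0,0)$. Apart from affine densities and functions of $B$, each solves the linear system (5), either for the given bracket or for one of the folded brackets of Theorem 4. By [3], the list contains every chain of this kind that is integrable by hydrodynamic reductions.

Theorem 3 explains the special role of the family (1). For a bracket of higher degree, every non-affine diagonalizable density with $\alpha M+\beta\ne0$ comes from a bracket of the form (1). If $\deg P=s+1\ge3$, the argument of Section 5 shows that the roots of $P$ either all coincide or are vertices of a tree $z^{-1}([0,1])$. Up to scaling and affine changes of $q$, only countably many polynomials $P$ are then possible.

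Two classes are not covered. The first is $\alpha=\beta=0$, that is, the Kupershmidt and Kupershmidt–Manin brackets. There $\deg w\le M$ at every order, so the argument of Section 3 does not apply, and the classifications of [2, 3, 4] have yet to be extended to higher orders. The second is the class of densities depending on infinitely many moments, examples of which were found in [10].
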